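\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NS}{NS}

\title{\bfseries A Short Proof of the Pointwise Vanishing Vertical Viscosity Limit for the 2D Navier--Stokes Equations}
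\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many geophysical flows, vertical friction is weak and matters only in a thin layer along a solid wall. We consider the two-dimensional Navier--Stokes equations in a half-plane, with horizontal viscosity $1$, vertical viscosity $\ep^2$ and no slip. Chen, Wang and Zhang recently proved that for $H^4$ data, on any finite time interval, the boundary-layer expansion has $L^\infty$ error $O(\ep)$ at leading order and $O(\ep^{3/2})$ at second order. We give a short proof of their theorem under the same hypotheses, including the construction of all profiles. The error is controlled by two energy estimates, neither of which involves the pressure. These estimates lose no power of $\ep$, so only the first-order expansion has to be inserted into the equations. The layer is built from a maximum principle and a linear lemma. The proof also improves the error in the normal velocity to $O(\ep^2)$.
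\end{abstract}

\section{Introduction}

\subsection{Background and the limiting problem}
Models of the ocean and the atmosphere use eddy viscosities that are much larger in the horizontal direction than in the vertical one \cite{CDGG}. A basic example is the following system on $\Omega=\R\times(0,\infty)$, with $0<\ep\le1$:
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
&\partial_tu^\ep+u^\ep\cdot\nabla u^\ep+\nabla p^\ep-\partial_x^2u^\ep-\ep^2\partial_y^2u^\ep=0,\qquad \dv u^\ep=0,\\
&u^\ep|_{y=0}=0,\qquad u^\ep|_{t=0}=\tilde u .
\end{aligned}\right.
\end{equation}
At $\ep=0$ only the normal velocity can be prescribed on the wall, and the problem becomes
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
&\partial_tu^0+u^0\cdot\nabla u^0+\nabla p^0-\partial_x^2u^0=0,\qquad \dv u^0=0,\\
&u^0_2|_{y=0}=0,\qquad u^0|_{t=0}=\tilde u .
\end{aligned}\right.
\end{equation}
The slip velocity $a=u^0_1|_{y=0}$ starts from zero and obeys
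\begin{equation}\label{eq:wall}
a_t-a_{xx}+aa_x=-\partial_xp^0|_{y=0}.
\end{equation}
In general it does not remain zero, and then $u^\ep$ cannot converge uniformly to $u^0$.

\subsection{Related results on vanishing viscosity limits and boundary layers}
If both viscosities vanish, convergence in energy is governed by Kato's criterion \cite{Kato}. Prandtl's expansion is then known to hold under analyticity assumptions \cite{SC,WWZ} and for vorticity initially away from the wall \cite{Mae}. In Sobolev spaces it meets instability and ill-posedness \cite{Gre,GVD}.

A fixed horizontal viscosity removes these obstructions. The limiting equation is studied in \cite{LZZ} without boundaries and in \cite{CG1} in a channel. The no-slip expansion was justified by Liu and Wang in three dimensions, and by Tao \cite{Tao} for smooth data in the half-plane; for both works we follow the accounts in \cite{CWZ,CG2}. Cao and Guo \cite{CG2} obtained convergence in $L^p$, $2\le p<\infty$, for $H^2$ data in a channel. Symmetric flows are treated in \cite{GMM}.

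The closest work is that of Chen, Wang and Zhang \cite{CWZ}, who proved the pointwise expansion for $H^4$ data without time-differentiated compatibility conditions. Their proof, the only one we know, inserts the second-order expansion into \eqref{eq:NS} and bounds thirty-nine groups of residual terms. It then uses four energy estimates, two of which require a three-part decomposition of the pressure. We reprove their main result, \cite[Theorem 1.3]{CWZ}, without using any of their lemmas. We do not treat their further results on the corner $t=y=0$.

\subsection{The boundary layer}
In the variable $z=y/\ep$, the slip is cancelled by a profile $b^0(x,z,t)$ satisfying
\begin{equation}\label{eq:layer}
\left\{\begin{aligned}
&b^0_t-b^0_{xx}-b^0_{zz}+(a+b^0)b^0_x+a_xb^0-\Big(za_x+\int_0^zb^0_x\,ds\Big)b^0_z=0,\\
&b^0|_{z=0}=-a,\qquad \lim_{z\to\infty}b^0=0,\qquad b^0|_{t=0}=0 .
\end{aligned}\right.
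\end{equation}
The higher profiles are defined in Section~\ref{sec:asym}.

\subsection*{Notation}
\begin{itemize}
\item A bar denotes the trace on the wall, and $\curl v=\partial_xv_2-\partial_yv_1$. Superscripts on profiles are indices. For a function $f(x,z,t)$, the operators $\nabla$ and $\Delta$ act in $(x,z)$, and $f^\sharp(x,y,t)=f(x,y/\ep,t)$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and product of $L^2(\Omega)$, and $L^q_T$ means $L^q(0,T)$. We put $D=(\partial_x,\ep\partial_y)$ and
\[
\|f\|_*^2=\|f\|^2+\|f_x\|^2,\qquad [f]=\sup_{y>0}\|f(\cdot,y)\|_{H^1(\R)} .
\]
\item With $\jz=(1+z^2)^{1/2}$, we write $|f|_\ell=\|\jz^\ell f\|$ and $\|f\|_{H^m_\ell}=\|\jz^\ell f\|_{H^m}$. Also $L^2_\ell=H^0_\ell$.
\item $L^2_\sigma$ consists of the divergence-free $L^2$ fields with $\bar v_2=0$, and $H^k_\sigma=H^k\cap L^2_\sigma$. The projector onto $L^2_\sigma$ is $\PP$, and $\QQ=I-\PP$.
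\item $\varphi$ is a fixed smooth function with $\varphi(0)=1$, $\varphi'(0)=0$ and $\varphi=0$ on $[1,\infty)$.
\item The spaces for outer fields, wall data, layer sources and layer profiles are
\begin{align*}
Z^k&=\{v\in C([0,T];H^k):\ v_x\in L^2_TH^k\},\\
\cT^k&=\{g\in L^2_TH^{k+2}(\R)\cap H^1_TH^k(\R):\ g(0)=0\},\\
Y^k&=\{F:\ \partial_x^jF\in L^2_TL^2_\ell\ \text{ for all } j\le k,\ \ell\ge0\},\\
X^k&=\{\theta:\ \partial_x^j\theta\in L^2_TH^2_\ell\cap H^1_TL^2_\ell\ \text{ for all } j\le k,\ \ell\ge0,\ \ \theta(0)=0\}.
\end{align*}
Recall that $\cT^k\subset C([0,T];H^{k+1})$, and that $\partial_x^j\theta\in C([0,T];H^1_\ell)$ for $\theta\in X^k$ and $j\le k$. Boundedness in $X^k$ or $Y^k$ means boundedness for each $\ell$.
\item Every assertion that a profile lies in a space comes with a bound. These bounds and the constants $C$ depend only on $T$, $\|\tilde u\|_{H^4}$, $\varphi$ and the indices involved. The letter $\beta(t)$ denotes any nonnegative function with $\|\beta\|_{L^2_T}\le C$.
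\end{itemize}

\subsection{Main results}
We begin with the classical result at fixed viscosity.

\begin{proposition}\label{prop:visc}
Let $\tilde u\in H^2\cap H^1_0$ be divergence free, $0<\ep\le1$ and $T>0$. Problem \eqref{eq:NS} has a unique solution $u^\ep\in C([0,T];H^2\cap H^1_0\cap L^2_\sigma)$. It satisfies $\partial_tu^\ep\in C([0,T];L^2)$ and, for $0<\delta<T$,
\[
u^\ep\in L^\infty(\delta,T;H^3)\cap L^2(\delta,T;H^4),\qquad
\partial_tu^\ep\in L^\infty(\delta,T;H^1)\cap L^2(\delta,T;H^2).
\]
Its norm in $C([0,T];H^2)$ is bounded in terms of $T$, $\|\tilde u\|_{H^2}$ and a positive lower bound for $\ep$.
\end{proposition}

\begin{theorem}[Chen--Wang--Zhang]\label{thm:main}
Let $\tilde u\in H^4\cap H^1_0$ be divergence free and let $T>0$. Problem \eqref{eq:limit} has a unique solution $u^0\in Z^4$, and \eqref{eq:layer} has a unique solution $b^0\in X^4$. The pressures in \eqref{eq:NS} and \eqref{eq:limit} are unique up to functions of time. The higher profiles exist on $[0,T]$, and the approximation $u^a$ defined in \eqref{eq:ua} is divergence free and vanishes on the wall. For all $0<\ep\le1$ and $0\le t\le T$,
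\begin{align}
\big\|u^\ep(t)-u^0(t)-\big(b^0(x,y/\ep,t),0\big)\big\|_{L^\infty(\Omega)}&\le C\ep,\label{eq:main1}\\
\|u^\ep(t)-u^a(t)\|_{L^\infty(\Omega)}&\le C\ep^{3/2}.\label{eq:main2}
\end{align}
Both differences are zero at $t=0$, and $C$ depends only on $T$, $\|\tilde u\|_{H^4}$ and $\varphi$.
\end{theorem}

\begin{remark}
The spaces $Z^4$ and $X^4$ are the solution classes of \cite{CWZ}, and $u^a$ is the approximation used there. In particular $b^0\in C([0,T];L^2)\cap L^2_TH^1$. Our proof also gives uniqueness of $b^0$ in $X^0$, and the bound $\|u_2^\ep-u_2^a\|_{L^\infty}\le C\ep^2$.
\end{remark}

\subsection{Main ideas}
The first point is a stability estimate without loss. In the equation for the error $E$, the delicate term is $u_2^\ep\partial_yE$, because the viscosity controls only $\ep\partial_yE$. However, $|u_2^\ep|\le C(\mu+\ep)$ with $\mu=\min\{y,1\}$, so it suffices to control $\mu\curl E$. The energy estimate for this quantity has no pressure and no boundary term. Testing the velocity equation with $E_t$, which also removes the pressure, then bounds $E$ and $DE$ by the residual. A residual of order $\ep^2$ therefore gives \eqref{eq:main2}, and the second-order profiles only need to be bounded.

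Second, the layer part of the residual is exactly a quadratic function of the profiles. Its estimate follows from one product rule and Taylor's formula.

Third, $a+b^0$ obeys a maximum principle. The weighted estimate for $b^0_z$ then closes at once. All further regularity, and all higher layer profiles, come from a linear lemma.

Several ingredients are borrowed. From \cite{CWZ} we take the profile hierarchy, the gain of regularity through \eqref{eq:wall}, the two liftings of the normal trace, the use of the shear $b^0_z$, and the $y^{1/2}$ bound for the error near the wall. Estimating the vertical derivative once the velocity is controlled is standard for the primitive equations \cite{BKL,CT}. Weights that vanish on the wall belong to the conormal method \cite{MR,WWZ}, and localized vorticity estimates appear in \cite{CV}. The passage to $L^\infty$ by an anisotropic embedding is as in \cite{TW}. The limiting flow is treated by methods for the Euler equations \cite{Tem75,BKM}.

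Section~\ref{sec:prelim} contains the linear theory, Section~\ref{sec:constr} the construction of the profiles, and Section~\ref{sec:just} the error estimate.

\section{Preliminaries}\label{sec:prelim}
The fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:1d}
\sup_y\|f\|_{H^k_x}^2\le2\|f\|_{H^k_xL^2_y}\|f_y\|_{H^k_xL^2_y},\qquad
\Big\|\int_0^yf\,ds\Big\|_{H^k_x}\le y^{1/2}\|f\|_{H^k_xL^2_y}.
\end{equation}
For $k\ge1$, $H^k(\R)$ is an algebra contained in $L^\infty$. Thus $\|f\|_{L^\infty}\le C[f]$ and $\|fg\|_*\le C[f]\|g\|_*$. For $v\in Z^k$, \eqref{eq:1d} gives
\begin{equation}\label{eq:trace}
\sup_y\|\partial_y^iv\|_{H^{k-i}_x}\le C(\|v\|_{H^k}+\|v_x\|_{H^k})\in L^2_T,\qquad 0\le i<k .
\end{equation}
We use Moser's inequalities, for $|\alpha|\le k$,
\begin{align*}
\|fg\|_{H^k}&\le C(\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}),\\
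\|\partial^\alpha(fg)-f\partial^\alpha g\|&\le C(\|\nabla f\|_{L^\infty}\|g\|_{H^{k-1}}+\|g\|_{L^\infty}\|f\|_{H^k}),
\end{align*}
and the inequality of Brezis and Gallou\"et \cite{BG},
\begin{equation}\label{eq:BG}
\|f\|_{L^\infty}\le C(1+\|f\|_{H^1})\log^{1/2}(e+\|f\|_{H^2}).
\end{equation}
All three pass from $\R^2$ to $\Omega$ by extension.

We need two facts about the heat equation. If $g(0)=0$ and $g_t-g_{xx}\in L^2_TH^k(\R)$, then $g\in\cT^k$. If $F\in Y^0$, the solution of $\theta_t-\Delta\theta=F$ with zero initial and boundary values satisfies
\begin{equation}\label{eq:heat}
\|\theta(t)\|_{H^1_\ell}^2+\int_0^t\big(\|\theta\|_{H^2_\ell}^2+|\theta_t|_\ell^2\big)\,ds\le C\int_0^t|F|_\ell^2\,ds .
\end{equation}
This is classical for $\ell=0$, and conjugation by $\jz^\ell$ adds only lower-order terms with bounded coefficients.

\begin{proof}[Proof of Proposition \ref{prop:visc}]
Let $\Lambda$ be the self-adjoint operator on $L^2_\sigma$ associated with the form $\|Dv\|^2$ on $H^1_0\cap L^2_\sigma$. A weak solution $v\in H^1_0\cap L^2_\sigma$ of the Stokes system $-\Delta v+\nabla p=g$ satisfies $\|v\|_{H^{j+2}}\le C(\|g\|_{H^j}+\|v\|)$; see \cite[Section IV.3]{Gal}. If $\Lambda v=f$, horizontal difference quotients give $\|v_{xx}\|\le\|f\|$, and $-\ep^2\Delta v+\nabla p=f+(1-\ep^2)v_{xx}$. Induction on $j$, with the preceding case applied to $v_x$, yields
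\[
\|v\|_{H^{j+2}}\le C_\ep(\|\Lambda v\|_{H^j}+\|v\|),\qquad j=0,1,2,
\]
where $C_\ep$ is bounded for $\ep$ away from zero.

With this estimate the usual two-dimensional theory \cite[Chapter III, \S3]{Tem} applies, with spectral projections of $\Lambda$ as Galerkin approximations. One tests the equation with $u$ and $\Lambda u$, and its time derivative with $u_t$ and $t\Lambda u_t$. Since $\tilde u$ is in the domain of $\Lambda$, this gives a unique solution with $u_t\in C([0,T];L^2)\cap L^2_TH^1$ and $\sqrt t\,u_t\in L^\infty_TH^1\cap L^2_TH^2$. The displayed estimate, applied to $\Lambda u=-u_t-\PP(u\cdot\nabla u)$ with $j=0,1,2$ in turn, gives the remaining assertions.
\end{proof}

We turn to the outer equation. For $w\in L^2$ with $\bar w_2=0$ and $k\ge1$, the div--curl estimate reads
\[
\|w\|_{H^k}\le C(\|w\|+\|\dv w\|_{H^{k-1}}+\|\curl w\|_{H^{k-1}}).
\]
Hence $\PP$ and $\QQ$ are bounded on $H^k$. For $u\in H^4_\sigma$ and $v\in H^k_\sigma$, the field $\QQ(u\cdot\nabla v)$ is curl free and tangent to the wall, with divergence $\sum\partial_iu_j\partial_jv_i$. Therefore, for $2\le k\le4$,
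\begin{equation}\label{eq:Q}
\|\QQ(u\cdot\nabla v)\|_{H^k}\le C\|u\|_{H^4}\|v\|_{H^k},\qquad
\|\QQ(u\cdot\nabla u)\|_{H^4}\le C\|\nabla u\|_{L^\infty}\|u\|_{H^4}.
\end{equation}

\begin{lemma}[A linear outer equation]\label{lem:outer}
Let $2\le k\le4$, $u\in L^\infty_TH^4_\sigma$, $F\in L^2_TH^k$ and $v_0\in H^k_\sigma$. The problem
\[
v_t-v_{xx}+\PP(u\cdot\nabla v)=\PP F,\qquad v(0)=v_0,
\]
has a unique solution $v\in Z^k$ with values in $L^2_\sigma$, and
\begin{equation}\label{eq:outerenergy}
\frac d{dt}\|v\|_{H^k}^2+2\|v_x\|_{H^k}^2\le C\big(\|u\|_{H^4}\|v\|_{H^k}+\|F\|_{H^k}\big)\|v\|_{H^k}.
\end{equation}
For $k\le3$ the same holds with $\PP(v\cdot\nabla u)$ added to the left side of the equation.
\end{lemma}

\begin{proof}
Consider the unconstrained equation
\[
v_t-v_{xx}+u\cdot\nabla v=\QQ(u\cdot\nabla\PP v)+\PP F .
\]
By \eqref{eq:Q}, the first term on the right is a bounded operator on $H^k$. So is $v\mapsto\PP(v\cdot\nabla u)$ when $k\le3$. Extend $u$, $v_0$ and the right side to $\R^2$ by a Sobolev extension operator. We obtain a transport equation with a bounded zeroth-order term and the dissipative term $-v_{xx}$, which commutes with derivatives and mollifiers. Since
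\[
\|\partial^\alpha(u\cdot\nabla v)-u\cdot\nabla\partial^\alpha v\|\le C\|u\|_{H^4}\|v\|_{H^k},\qquad|\alpha|\le k,
\]
Friedrichs' method solves it in $Z^k$, as for the transport equation \cite[Chapter 3]{BCD}. Restrict the solution to $\Omega$ and test with $\QQ v$. The term containing $u\cdot\nabla\PP v$ cancels and $\langle u\cdot\nabla\QQ v,\QQ v\rangle=0$. Thus $\frac d{dt}\|\QQ v\|^2\le0$, so $\QQ v=0$ and $v$ solves the stated problem.

As $u$ is Lipschitz and tangent to the wall, each $\partial^\alpha v$ satisfies the $L^2$ energy identity on $\Omega$: extend it by zero and use Friedrichs' commutator lemma. Summation gives \eqref{eq:outerenergy}. The $L^2$ identity gives uniqueness.
\end{proof}

For the layer, define
\begin{gather*}
\cI f=\int_0^zf\,ds,\qquad \cC f=\int_z^\infty f_x\,ds,\\
N(f,g)=fg_x-(\cI f_x)g_z,\qquad M(A,b)=N(A,b)+A_xb+A_z\,\cC b .
\end{gather*}
Outer fields written in the variable $z$ will belong to the space $P^k$ of functions $A(x,z,t)$ with
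\[
\sup_{z>0}\,\jz^{-2}\big(\|A\|_{H^{k+1}_x}+\|A_z\|_{H^k_x}\big)\in L^2_T .
\]
From now on $\chi$ denotes either $1$ or $\varphi(z/L)$ with $L\ge1$. In both cases $|\chi|+|z\chi'|\le C$.

\begin{lemma}[Products]\label{lem:prod}
\textup{(i)} For $\ell\ge0$,
\[
|N(f,g)|_\ell+|N(g,f)|_\ell\le C\|f\|_{H^2_{\ell+1}}\|g\|_{H^1_\ell}.
\]
\textup{(ii)} For $k\ge0$, the maps $\cC:X^{k+1}\to X^k$ and $N:X^k\times X^k\to Y^k$ are bounded. For $k\ge1$, so are the inclusion $X^k\subset P^k$ and the maps $N,M:P^k\times X^k\to Y^k$.

\noindent\textup{(iii)} Let $\ell\in\R$ and $\rho=\jz^{2\ell}$. If $\theta\in H^1_\ell$ and $\chi(\cI f_x)\theta_z\in L^2_\ell$, then, uniformly in $L$,
\begin{equation}\label{eq:drift}
\Big|\iint\chi\rho\,(\cI f_x)\,\theta\theta_z\Big|\le C\|f\|_{L^\infty}|\theta|_\ell|\theta_x|_\ell .
\end{equation}
\end{lemma}

\begin{proof}
(i) For $N(f,g)$ use $\|f\|_{L^\infty}+\|\cI f_x\|_{L^\infty}\le C\|f\|_{H^2_1}$. For $N(g,f)$ use, at each height $z$,
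\begin{equation}\label{eq:slice}
\|g\|_{L^2_x}+\|\cI g_x\|_{L^2_x}\le C\jz\|g\|_{H^1(\Omega)},\qquad \|\nabla f\|_{L^\infty_x}\le C\|\nabla f\|_{H^1_x}.
\end{equation}

(ii) By Hardy's inequality, $\int_z^\infty$ maps $L^2_{\ell+1}$ to $L^2_\ell$. This handles $\cC$. The bound for $N$ follows from (i) and Leibniz' rule, and the inclusion follows from \eqref{eq:1d}. Now let $A\in P^k$ and $b\in X^k$. The $H^k_x$ norms of $A$, $A_x$, $A_z$ and $\cI A_x$ are at most $\jz^3$ times a function in $L^2_T$. The functions $b$, $b_x$, $b_z$ and $\cC b$, multiplied by any power of $\jz$, lie in $L^\infty_TH^k_xL^2_z$. Every term of $N$ and $M$ has one factor of each kind, and $H^k_x$ is an algebra.

(iii) The function $\psi=\chi\rho\,\cI f$ vanishes on the wall and satisfies $|\psi_z|\le C\rho\|f\|_{L^\infty}$. Two integrations by parts give $\iint\psi_x\theta\theta_z=\iint\psi_z\theta\theta_x$.
\end{proof}

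Fix $a\in\cT^4$ and consider
\begin{equation}\label{eq:lin}
\theta_t-\Delta\theta-\chi za_x\theta_z+K(t)\theta=F,\qquad\bar\theta=g,\qquad\theta(0)=0,
\end{equation}
where the linear operators $K(t)$ depend measurably on $t$ and satisfy
\begin{equation}\label{eq:K}
|K(t)\theta|_\ell\le\kappa_\ell(t)\|\theta\|_{H^1_\ell},\qquad \kappa_\ell\in L^2_T,\qquad\text{for every }\ell\ge0 .
\end{equation}
An \emph{energy solution} is a weak solution in $C([0,T];L^2)\cap L^2_TH^1$ with $\chi z\theta_z\in L^2_TL^2$.

\begin{lemma}[A linear boundary-layer equation]\label{lem:lin}
For $F\in Y^0$ and $g\in\cT^0$, problem \eqref{eq:lin} has a unique energy solution, and it lies in $X^0$. The bounds are independent of $L$, depend on $K$ only through the norms $\|\kappa_\ell\|_{L^2_T}$, and hold uniformly on subintervals $[0,\tau]$.
\end{lemma}

\begin{proof}
Subtracting $\varphi(z)g$ reduces to $g=0$. Suppose first that $\chi=\varphi(z/L)$. Then $\chi za_x$ is bounded, so by \eqref{eq:heat} the Picard iterates converge to a solution in $X^0$. Test the equation with $\jz^{2\ell}\theta$ and use \eqref{eq:drift} with $f=a$:
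\[
\frac d{dt}|\theta|_\ell^2+|\nabla\theta|_\ell^2\le C(1+\kappa_\ell^2)|\theta|_\ell^2+|F|_\ell^2 .
\]
Thus $\theta$ is bounded in $L^2_TH^1_\ell$ for every $\ell$, and $\chi za_x\theta_z$ is bounded in $Y^0$, uniformly in $L$. Now \eqref{eq:heat}, \eqref{eq:K} and Gronwall's inequality bound $\theta$ in $X^0$. A weak limit as $L\to\infty$ solves the problem with $\chi=1$.

The difference of two energy solutions lies in $L^2_TH^1_0$ and has time derivative in $L^2_TH^{-1}+L^1_TL^2$. The displayed inequality with $\ell=0$ therefore applies to it and gives uniqueness.
\end{proof}

The linearization of \eqref{eq:layer} at a profile $b$ is
\[
\cL_b\theta=\theta_t-\Delta\theta+M(a,\theta)+N(b,\theta)+N(\theta,b),\qquad M(a,\theta)=a\theta_x-za_x\theta_z+a_x\theta .
\]
Since $\partial_x^ja\in L^2_TL^\infty$ for $j\le5$,
\begin{equation}\label{eq:Max}
M(a_x,\cdot):X^k\to Y^k\quad\text{is bounded for }0\le k\le3 .
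\end{equation}

\begin{lemma}\label{lem:reg}
Let $0\le k\le3$, $b\in X^k$, $F\in Y^k$ and $g\in\cT^k$. The problem $\cL_b\theta=F$, $\bar\theta=g$, $\theta(0)=0$ has a unique energy solution, and it lies in $X^k$.
\end{lemma}

\begin{proof}
For $k=0$ this is Lemma~\ref{lem:lin} with $\chi=1$, since Lemma~\ref{lem:prod}(i) gives \eqref{eq:K}. Assume the claim for $k$, and take $b,F,g$ of order $k+1$. Then $\theta\in X^k$, so $\theta_x$ is an energy solution of
\[
\cL_b\theta_x=F_x-M(a_x,\theta)-N(b_x,\theta)-N(\theta,b_x)\in Y^k
\]
with trace $g_x\in\cT^k$. Hence $\theta_x\in X^k$, and so $\theta\in X^{k+1}$.
\end{proof}

\section{Construction of an approximate solution}\label{sec:constr}

\subsection{Asymptotic analysis}\label{sec:asym}
Write $\NS(v)=v_t-v_{xx}-\ep^2v_{yy}+v\cdot\nabla v$. With $c=\cC b$, define
\begin{align*}
\cF(A,b)&=b_t-\Delta b+N(b,b)+M(A,b),\\
\cG(A,b)&=c_t-\Delta c+N(A+b,c)-b\,(\cI A_{xx}+\bar c_x)-A_xc .
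\end{align*}
For $k\ge1$, the map $\cG:P^{k+1}\times X^{k+1}\to Y^k$ is a bounded linear map plus a bounded quadratic map. Indeed, $c\in X^k\subset P^k$, and $\cI A_{xx}$, $\bar c_x$, $A_x$ are factors of the first kind in the proof of Lemma~\ref{lem:prod}(ii).

\begin{lemma}\label{lem:identity}
Let $v$ be divergence free, let $B=(b,\ep\,\cC b)$, and suppose that $U=v+B^\sharp$ vanishes on the wall. With $A(x,z,t)=v_1(x,\ep z,t)$,
\[
\NS(U)=\NS(v)+\big(\cF(A,b),\,\ep\,\cG(A,b)\big)^\sharp .
\]
\end{lemma}

\begin{proof}
We have $\NS(U)-\NS(v)=(B_t-\Delta B)^\sharp+U\cdot\nabla B^\sharp+B^\sharp\cdot\nabla v$. Incompressibility and the boundary condition give
\[
U_2=-\ep\big(\cI(A+b)_x\big)^\sharp,\qquad v_2=-\ep(\cI A_x+\bar c)^\sharp .
\]
The first formula shows that $U\cdot\nabla f^\sharp=N(A+b,f)^\sharp$ for every $f$. The second shows that
\[
B^\sharp\cdot\nabla v=\big(A_xb+A_zc,\ -\ep b(\cI A_{xx}+\bar c_x)-\ep A_xc\big)^\sharp .\qedhere
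\]
\end{proof}

The profile equations are obtained by inserting $v=\sum\ep^ju^j$, $b=\sum\ep^jb^j$ and the pressure $\sum\ep^jp^j+\ep^2(p^b)^\sharp$, and comparing powers of $\ep$. We take them as definitions. Put
\[
c^j=\cC b^j,\qquad m^j=\int_0^\infty b^j\,dz,\qquad
A^j=\sum_{i=0}^j\frac{z^i}{i!}\,\overline{\partial_y^iu_1^{j-i}} .
\]
Then $A^0=a$, and the equation in \eqref{eq:layer} is $\cF(a,b^0)=0$. For $j=1,2$, the outer profiles solve
\begin{equation}\label{eq:uj}
\left\{\begin{aligned}
&u^j_t-u^j_{xx}+u^0\cdot\nabla u^j+u^j\cdot\nabla u^0+\nabla p^j=F^j,\qquad\dv u^j=0,\\
&\bar u^j_2=-m^{j-1}_x,\qquad u^j(0)=0,
\end{aligned}\right.
\end{equation}
where $F^1=0$ and $F^2=u^0_{yy}-u^1\cdot\nabla u^1$. The layer profiles satisfy $\bar b^j=-\bar u^j_1$, $b^j(0)=0$ and
\begin{align}
\cL_{b^0}b^1&=-M(A^1,b^0),\label{eq:b1}\\
\cL_{b^0}b^2&=-N(b^1,b^1)-M(A^1,b^1)-M(A^2,b^0)-p^b_x,\qquad
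p^b=\int_z^\infty\cG(a,b^0)\,ds.\label{eq:b2}
\end{align}
Expanding $N$ and $M$ and using $\partial_yu_2^j=-\partial_xu_1^j$ gives the equations of \cite[Section 3.1]{CWZ}. There $u^j$, $b^j$, $c^j$ and $p^b$ are called $u^{I,j}$, $u_1^{b,j}$, $u_2^{b,j+1}$ and $p^{b,2}$.

\subsection{Regularity of the outer and boundary layer profiles}

\subsubsection{The limiting flow}
\begin{proposition}\label{prop:u0}
Problem \eqref{eq:limit} has a unique solution $u^0\in Z^4$, and $a\in\cT^4$.
\end{proposition}

\begin{proof}
\textit{Step 1: local existence.} Start from $\tilde u$ and iterate the map $u\mapsto v$ of Lemma~\ref{lem:outer}, with $k=4$, $F=0$ and $v_0=\tilde u$. By \eqref{eq:outerenergy}, the iterates are bounded in $L^\infty_tH^4$ on an interval depending only on $\|\tilde u\|_{H^4}$. Their successive differences satisfy $\|\delta_{n+1}(t)\|\le C\int_0^t\|\delta_n\|\,ds$. So they converge to a solution $u\in L^\infty_tH^4$. The same $L^2$ estimate gives uniqueness. Lemma~\ref{lem:outer}, applied with the drift $u$, shows that $u\in Z^4$ on this interval.

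\textit{Step 2: the global bound.} The vorticity $\omega=\curl u$ solves $\omega_t+u\cdot\nabla\omega=\omega_{xx}$. Its $L^p$ norms, $2\le p\le\infty$, are therefore nonincreasing. The energy identities for $u$ and $\omega$ bound $u_x$ in $L^2_tH^1$. Since $|u_y|\le|u_x|+|\omega|$, inequality \eqref{eq:BG} for $u_x$ gives
\[
\|\nabla u\|_{L^\infty}\le C(1+\|u_x\|_{H^1})\log^{1/2}(e+\|u\|_{H^4}).
\]
By Moser's commutator estimate and \eqref{eq:Q},
\[
\frac d{dt}\|u\|_{H^4}^2+2\|u_x\|_{H^4}^2\le C\|\nabla u\|_{L^\infty}\|u\|_{H^4}^2 .
\]
Gronwall's inequality for $\log(e+\|u\|_{H^4}^2)$ bounds the solution in $Z^4$, so it extends to $[0,T]$.

\textit{Step 3: the wall.} We have $\nabla p^0=-\QQ(u\cdot\nabla u)$ and $\nabla p^0_x=-\QQ(u_x\cdot\nabla u+u\cdot\nabla u_x)$. By \eqref{eq:Q}, both lie in $L^2_TH^4$. By \eqref{eq:trace}, the right side of \eqref{eq:wall} lies in $L^2_TH^4(\R)$, and $a\in L^\infty_TH^3\cap L^2_TH^4$. Thus $aa_x\in L^2_TH^3$, and \eqref{eq:wall} with $a(0)=0$ gives $a\in\cT^3$. Then $aa_x\in L^2_TH^4$, and so $a\in\cT^4$.
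\end{proof}

\subsubsection{The leading boundary-layer equation}
\begin{proposition}\label{prop:b0}
Problem \eqref{eq:layer} has a unique solution in $X^0$, and this solution belongs to $X^4$.
\end{proposition}

\begin{proof}
\textit{Step 1: truncation.} Let $\chi=\varphi(z/L)$ and $V=a+b$, and consider
\begin{equation}\label{eq:trunc}
b_t-\Delta b+Vb_x+a_xb-\chi(\cI V_x)b_z=0,\qquad\bar b=-a,\qquad b(0)=0 .
\end{equation}
This is a subcritical semilinear heat equation, because
\[
\|b\|_{L^\infty}+\|\chi\cI b_x\|_{L^\infty}\le C_L\|b\|_{H^1}^{1/2}\|b\|_{H^2}^{1/2}.
\]
The contraction principle gives a local solution in $L^2_tH^2\cap H^1_tL^2$, which continues as long as $\|b\|_{H^1}$ stays bounded. Let $[0,\tau]$ be an interval of existence. Lemma~\ref{lem:lin}, with $K\theta=V\theta_x+a_x\theta-\chi(\cI b_x)\theta_z$, shows that $b\in X^0$ on $[0,\tau]$. We now obtain bounds independent of $L$ and $\tau$. By \eqref{eq:wall},
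\begin{equation}\label{eq:V}
V_t-\Delta V+VV_x-\chi(\cI V_x)V_z=f,\qquad\bar V=0,\qquad V(0)=0,
\end{equation}
where $f=-\overline{p^0_x}\in L^2_TH^4(\R)$.

\textit{Step 2: the maximum principle.} Put $h(t)=1+\int_0^t\|f\|_{L^\infty}\,ds$ and $\theta=(\pm V-h)_+$. Test \eqref{eq:V} with $\pm\jz^{-2}\theta$. Since $\pm f\le h'$, estimate \eqref{eq:drift} gives
\[
\frac12\frac d{dt}|\theta|_{-1}^2+|\nabla\theta|_{-1}^2\le C(1+\|V\|_{L^\infty})|\theta|_{-1}|\nabla\theta|_{-1}.
\]
As $\|V\|_{L^\infty}\in L^2(0,\tau)$ and $\theta(0)=0$, it follows that $\theta=0$. Hence $|V|\le h(T)\le C$.

\textit{Step 3: the shear.} Let $q=V_z=b_z$ and $\rho=\jz^{2\ell}$ with $\ell\ge0$. Test \eqref{eq:V} with $-(\rho q)_z$. We integrate by parts, after mollifying in $x$ and $t$, and use $\bar V=0$ and $(VV_x)_z=(Vq)_x$. This gives
\begin{align*}
\frac12\frac d{dt}|q|_\ell^2+|\nabla q|_\ell^2
={}&-\iint\rho'qq_z+\iint\rho Vqq_x-\iint\chi\rho(\cI V_x)qq_z\\
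&+2\iint\chi\rho'(\cI V)qq_x+\int_\R f\bar q\,dx .
\end{align*}
By Step 2, \eqref{eq:drift} and $|\rho'\,\cI V|\le C\rho$, each double integral is at most $C|q|_\ell|\nabla q|_\ell$. The last term is at most $C\|f\|_{L^2}\|q\|_{H^1}$. Gronwall's inequality bounds $q$ in $L^2(0,\tau;H^1_\ell)$ for every $\ell$.

\textit{Step 4: removal of the truncation.} We now read \eqref{eq:trunc} as \eqref{eq:lin} with a different operator,
\[
K\theta=V\theta_x+a_x\theta-\chi q\,\cI\theta_x .
\]
By Step 2 and \eqref{eq:slice}, it satisfies \eqref{eq:K} with $\kappa_\ell=C(1+\|q\|_{H^1_{\ell+1}})$. Step 3 and Lemma~\ref{lem:lin} then bound $b$ in $X^0$, uniformly in $L$ and $\tau$. So $b$ exists on $[0,T]$. Along a sequence $L\to\infty$, these solutions converge weakly in $X^0$. By the Aubin--Lions lemma they also converge strongly in $L^2_TH^1$ on bounded subsets of $\Omega$. The limit $b^0\in X^0$ solves \eqref{eq:layer}.

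\textit{Step 5: uniqueness and regularity.} If $\tilde b\in X^0$ is another solution, then $\tilde b-b^0$ solves \eqref{eq:lin} with $\chi=1$, zero data and
\[
K\theta=a\theta_x+a_x\theta+N(\tilde b,\theta)+N(\theta,b^0).
\]
Thus $\tilde b=b^0$. Finally, $b^0_x$ is an energy solution of $\cL_{b^0}b^0_x=-M(a_x,b^0)$, with trace $-a_x\in\cT^3$. If $b^0\in X^k$ and $k\le3$, then \eqref{eq:Max} and Lemma~\ref{lem:reg} give $b^0_x\in X^k$. By induction, $b^0\in X^4$.
\end{proof}

\subsubsection{Higher-order inner and outer profiles}
\begin{proposition}\label{prop:higher}
For $j=1,2$, problems \eqref{eq:uj}--\eqref{eq:b2} have unique solutions $u^j\in Z^{4-j}$ and $b^j\in X^{3-j}$. Moreover $m^j\in\cT^{3-j}$, $A^j\in P^{3-j}$ and $p^b\in Y^2$.
\end{proposition}

\begin{proof}
Since $(a,b^0)\in P^3\times X^3$, we have $\cG(a,b^0)\in Y^2$, and hence $p^b\in Y^2$. We treat $j=1$ and then $j=2$. Put $k=4-j$. At either stage, the profiles already constructed give $m:=m^{j-1}\in\cT^k$ and $F^j\in L^2_TH^k$.

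Define $r$ through its Fourier transform in $x$,
\[
\hat r=-(|\xi|,\,i\xi)\,e^{-|\xi|y}\,\hat m .
\]
This field is divergence free and curl free, with $\bar r_2=-m_x$ and $\bar r_1\in\cT^{k-1}$. By Plancherel's theorem $\|r\|_{H^n}\le C\|m\|_{H^{n+1}}$, so $r\in C([0,T];H^k)\cap L^2_TH^{k+1}$. As $r_t-r_{xx}$ is a gradient, the problem for $v=u^j-r$ is that of Lemma~\ref{lem:outer}, with $v_0=0$, the term $\PP(v\cdot\nabla u^0)$ included, and
\[
F=F^j-u^0\cdot\nabla r-r\cdot\nabla u^0\in L^2_TH^k .
\]
This gives a unique $u^j\in Z^k$. By \eqref{eq:Q}, the field $\nabla p=\QQ(F-u^0\cdot\nabla v-v\cdot\nabla u^0)$ lies in $L^2_TH^k$. On the wall,
\[
(\partial_t-\partial_x^2)\bar v_1=\bar F_1-\overline{p_x}-(a\bar v_1)_x\in L^2_TH^{k-1},
\]
because $\bar v_1\in L^2_TH^k$ by \eqref{eq:trace}. Hence $\bar u^j_1\in\cT^{k-1}$.

By \eqref{eq:trace}, the coefficients of the polynomial $A^j$ lie in $L^2_TH^k(\R)$, so $A^j\in P^{k-1}$. Lemma~\ref{lem:prod}(ii) then puts the right side of the equation for $b^j$ in $Y^{k-1}$. Lemma~\ref{lem:reg} gives a unique $b^j\in X^{k-1}$, and integration in $z$ gives $m^j\in\cT^{k-1}$.
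\end{proof}

\subsection{Construction of the approximate solution}
Let $S^j=(\varphi'(y)m^j,\,-\varphi(y)m^j_x)$. The approximation in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:ua}
u^a=\sum_{j=0}^2\ep^j\big(u^j+(b^j,\ep c^j)^\sharp\big)+\ep^3S^2 .
\end{equation}
We shall compare $u^\ep$ with the shorter expansion
\[
U=\sum_{j=0}^1\ep^j\big(u^j+(b^j,\ep c^j)^\sharp\big)+\ep^2S^1 .
\]
Both fields are divergence free and equal $\tilde u$ at $t=0$. Both vanish on the wall, since $\bar b^j=-\bar u_1^j$, $\bar c^j=m^j_x$ and $\bar u_2^j=-m^{j-1}_x$.

Each $u^j$ lies in $C([0,T];H^2)$ and each $b^j$ lies in $X^1$. By \eqref{eq:1d}, $[u^j]$ and $[b^j]$ are bounded. Also $[c^j]+[S^j]\le C\int_0^\infty\|b^j\|_{H^2_x}\,dz\le C$. Consequently, on $[0,T]$,
\begin{equation}\label{eq:compare}
[u^a-U]\le C\ep^2,\qquad \big[U-u^0-(b^0,0)^\sharp\big]\le C\ep .
\end{equation}
The second-order profiles are not used again.

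For the next section, write $U=v+B^\sharp$, where
\[
v=u^0+\ep w,\qquad w=u^1+\ep S^1,\qquad B=(b,\ep c),\qquad b=b^0+\ep b^1,\qquad c=\cC b .
\]
Since $m^1\in\cT^2$, we have $S^1\in C([0,T];H^2)\cap L^2_TH^3\cap H^1_TH^1$ and $S^1_1\in Z^3$. So the following hold uniformly in $\ep$:
\begin{equation}\label{eq:unif}
v,w\in C([0,T];H^2)\cap L^2_TH^3,\qquad w_1\in Z^3,\qquad b\in X^2,\qquad c\in X^1 .
\end{equation}

\section{Justification of the vanishing vertical viscosity limit}\label{sec:just}

\subsection{Estimates of the source terms}
\begin{lemma}\label{lem:res}
The residual $R=\NS(U)+\nabla\big(p^0+\ep p^1+\ep^2(p^b)^\sharp\big)$ has the form
\[
R=\ep^2\big(R^I+(R^b)^\sharp\big),\qquad\text{where}\qquad\|R^I\|_{H^1}+\|\jz R^b\|_*\le\beta(t).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:identity}. By the equations for $u^0$ and $u^1$, the outer part $\NS(v)+\nabla(p^0+\ep p^1)$ equals $\ep^2R^I$, where
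\[
R^I=S^1_t-S^1_{xx}+u^0\cdot\nabla S^1+S^1\cdot\nabla u^0+w\cdot\nabla w-v_{yy}.
\]
This is bounded in $L^2_TH^1$ by \eqref{eq:unif} and the regularity of $S^1$.

For the layer part, write
\[
A=v_1(x,\ep z,t)=a+\ep A'=a+\ep A^1+\ep^2A'' .
\]
Taylor's formula and the identity $\bar w_1=\bar u_1^1$ give
\begin{align*}
\|A'\|_{H^3_x}+\|A'_z\|_{H^2_x}&\le C\jz\sup_y\big(\|\partial_yu^0_1\|_{H^3_x}+\|w_1\|_{H^3_x}+\|\partial_yw_1\|_{H^2_x}\big),\\
\|A''\|_{H^2_x}+\|A''_z\|_{H^2_x}&\le C\jz^2\sup_y\big(\|\partial_y^2u^0_1\|_{H^2_x}+\|\partial_yw_1\|_{H^2_x}\big).
\end{align*}
By \eqref{eq:trace}, $A'$ is bounded in $P^2$ and $A''$ is bounded in $P^1$. The coefficients of $\ep^0$ and $\ep^1$ in $\cF(A,b)$ vanish by \eqref{eq:layer} and \eqref{eq:b1}, and $p^b_z=-\cG(a,b^0)$. Hence
\begin{align*}
R^b_1&=N(b^1,b^1)+M(A^1,b^1)+M(A'',b)+p^b_x,\\
R^b_2&=\ep^{-1}\big(\cG(a+\ep A',\,b^0+\ep b^1)-\cG(a,b^0)\big).
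\end{align*}
The first expression is bounded in $Y^1$ by Lemma~\ref{lem:prod}(ii). So is the second, because $\cG:P^2\times X^2\to Y^1$ is linear plus quadratic.
\end{proof}

\subsection{Estimates for the error terms}
The error $E=u^\ep-U$ is divergence free and has zero initial and boundary values. It lies in $L^2_TH^2\cap H^1_TL^2$ and solves
\begin{equation}\label{eq:E}
E_t-E_{xx}-\ep^2E_{yy}+\nabla\pi=-F,\qquad F=u^\ep\cdot\nabla E+E\cdot\nabla U+R .
\end{equation}
Set
\[
\omega=\curl E,\qquad\mu(y)=\min\{y,1\},\qquad\cN(t)=\|E\|_*+\|DE\|_* .
\]
By Proposition~\ref{prop:visc} and \eqref{eq:unif}, $\cN$ and $[E]$ are continuous on $[0,T]$.

\begin{lemma}\label{lem:stretch}
We have $\|E\cdot\nabla U\|_*+\|\mu E\cdot\nabla\curl U\|\le\beta(t)\,\cN$.
\end{lemma}

\begin{proof}
By \eqref{eq:1d}, the contribution of $v$ to either norm is at most $C\|v\|_{H^3}\|E\|_*$. For the layer, \eqref{eq:1d}, $\bar E=0$ and $\partial_yE_2=-\partial_xE_1$ give
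\[
\big\|(E_1,\ep^{-1}E_2)(\cdot,y)\big\|_{H^1_x}\le C\ep^{-1}y^{1/2}\|DE\|_* .
\]
Now $E\cdot\nabla f^\sharp=(E_1,\ep^{-1}E_2)\cdot(\nabla f)^\sharp$ for any $f$, and $\ep^{-2}y\,dy=z\,dz$. Therefore
\[
\|E\cdot\nabla B^\sharp\|_*\le C\|z^{1/2}\nabla B\|_*\|DE\|_* .
\]
Since $\curl B^\sharp=\ep^{-1}(\ep^2c_x-b_z)^\sharp$ and $\mu\le\ep z$, the same argument gives
\[
\|\mu E\cdot\nabla\curl B^\sharp\|\le C\|z^{3/2}\nabla(\ep^2c_x-b_z)\|\,\|DE\|_* .
\]
All three coefficients are bounded in $L^2_T$ by \eqref{eq:unif}.
\end{proof}

\begin{proposition}\label{prop:stab}
If $[E]\le\ep$ on $[0,\tau]\subset[0,T]$, then $\cN\le C\ep^2$ on $[0,\tau]$, with $C$ independent of $\tau$.
\end{proposition}

\begin{proof}
Since $u^0\in Z^4$ and $\bar u^0_2=0$, we have $\|u_2^0(\cdot,y)\|_{H^1_x}\le C\mu(y)$. The hypothesis and \eqref{eq:compare} thus give
\begin{equation}\label{eq:driftbound}
[u^\ep_1]\le C,\qquad\|u_2^\ep(\cdot,y)\|_{H^1_x}\le C(\mu(y)+\ep).
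\end{equation}

\textit{Step 1: the velocity.} Test \eqref{eq:E} with $E_t\in L^2_\sigma$. The pressure drops out, and
\[
\|E_t\|^2+\frac d{dt}\|DE\|^2\le\|F\|^2 .
\]
Horizontal difference quotients of $E$ satisfy the same inequality. Since $E(0)=0$, it follows that $\cN(t)^2\le C\int_0^t\|F\|_*^2\,ds$. The identity $E_y=(\partial_xE_2-\omega,\,-\partial_xE_1)$ and \eqref{eq:driftbound} give
\[
\|u^\ep\cdot\nabla E\|_*\le C\|E_x\|_*+C\|(\mu+\ep)E_y\|_*\le C\big(\cN+\|\mu\omega\|_*\big).
\]
Together with Lemmas~\ref{lem:res} and~\ref{lem:stretch}, this yields
\begin{equation}\label{eq:est1}
\cN(t)^2\le\int_0^t\beta^2(\cN^2+\ep^4)\,ds+C\int_0^t\big(\|\mu\omega\|^2+\|\mu\omega_x\|^2\big)\,ds .
\end{equation}

\textit{Step 2: the weighted vorticity.} The curl of \eqref{eq:E} is
\[
\omega_t+u^\ep\cdot\nabla\omega-\omega_{xx}-\ep^2\omega_{yy}=-E\cdot\nabla\curl U-\curl R .
\]
We may test it with $\mu^2\omega$, because $\mu\omega\in L^2_TH^1_0\cap H^1_TH^{-1}$. No boundary term appears, and
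\begin{align*}
\frac12\frac d{dt}\|\mu\omega\|^2+\|\mu D\omega\|^2
={}&-2\ep^2\langle\mu'\omega,\mu\omega_y\rangle+\langle u_2^\ep\mu'\omega,\mu\omega\rangle\\
&-\langle\mu E\cdot\nabla\curl U,\mu\omega\rangle-\langle\curl R,\mu^2\omega\rangle .
\end{align*}
Note that $\|\ep\omega\|\le C\cN$. By \eqref{eq:driftbound} and Lemma~\ref{lem:stretch}, the first three terms on the right are bounded, respectively, by
\[
C\cN\|\mu D\omega\|,\qquad C(\|\mu\omega\|+\cN)\|\mu\omega\|,\qquad\beta\cN\|\mu\omega\| .
\]
In the last term, $R^I$ and $R^b_2$ contribute at most $\ep^2\beta\|\mu\omega\|$ by Lemma~\ref{lem:res}. For $R_1^b$ we integrate by parts and use $\mu\le\ep z$:
\[
\ep^2\big|\langle(R_1^b)^\sharp,(\mu^2\omega)_y\rangle\big|
\le2\ep^2\|(R_1^b)^\sharp\|\,\|\mu\omega\|+\ep^2\|(zR_1^b)^\sharp\|\,\|\ep\mu\omega_y\|
\le\ep^2\beta\big(\|\mu\omega\|+\|\mu D\omega\|\big).
\]
Young's inequality and $\omega(0)=0$ give
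\begin{equation}\label{eq:est2}
\|\mu\omega(t)\|^2+\int_0^t\|\mu D\omega\|^2\,ds\le\int_0^t\beta^2\big(\cN^2+\|\mu\omega\|^2+\ep^4\big)\,ds .
\end{equation}

Add a large multiple of \eqref{eq:est2} to \eqref{eq:est1}, so that the integral of $\|\mu\omega_x\|^2$ is absorbed. Gronwall's inequality then gives $\cN^2+\|\mu\omega\|^2\le C\ep^4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Existence and uniqueness were proved in Propositions~\ref{prop:visc}, \ref{prop:u0}, \ref{prop:b0} and~\ref{prop:higher}, and the equations determine the pressure gradients. The properties of $u^a$ were checked after \eqref{eq:ua}. All profiles other than $u^0$ vanish at $t=0$, and hence so do both errors.

As long as $[E]\le\ep$, Proposition~\ref{prop:stab} and \eqref{eq:1d} give
\[
[E]^2\le2\|E\|_*\|E_y\|_*\le2\ep^{-1}\cN^2\le C\ep^3,\qquad
[E_2]^2\le2\|E\|_*\|E_x\|_*\le C\ep^4 .
\]
Choose $\ep_0>0$ so that the first bound implies $[E]\le\ep/2$ whenever $\ep\le\ep_0$. Since $[E]$ is continuous and vanishes at $t=0$, both bounds hold on all of $[0,T]$ for these $\ep$. For $\ep_0\le\ep\le1$, Proposition~\ref{prop:visc} and \eqref{eq:compare} give $[E]\le C$, so both bounds hold with a larger constant.

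Combining them with \eqref{eq:compare} and $\|f\|_{L^\infty}\le C[f]$ proves \eqref{eq:main1} and \eqref{eq:main2}, as well as $\|u^\ep_2-u^a_2\|_{L^\infty}\le C\ep^2$. \qed

\end{document}
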